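# A short proof of the Hamiltonian–Krein index formula for KdV-like eigenvalue problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary, self-contained proof of the Kapitula–Stefanov index formula for $\partial_xLu=\lambda u$. We replace $\partial_xL$ by a matrix truncation of $(\partial_x-\varepsilon)(L-\varepsilon)$, count its unstable eigenvalues by an energy identity, and take one weak limit. No earlier index theorem or invariant subspace theorem is used. Imaginary eigenvalues may be embedded, multiple, or have Jordan chains.

## 1. The theorem

Functions are complex-valued on $\mathbb R$. We write $\langle\cdot,\cdot\rangle$ for the $L^2$ inner product, linear in the first slot, and $\|\cdot\|$ for its norm. The hypotheses are as follows.

**(H1)** $L$ is self-adjoint in $L^2$ with domain $H^s$, $s\ge0$. Its essential spectrum lies in $[\kappa^2,\infty)$ for some $\kappa>0$, and it has $n(L)<\infty$ negative eigenvalues, counted with multiplicity.

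**(H2)** $\ker L$ is spanned by $\psi_0=\phi'$, where $\phi\in H^1$ is real-valued, and
$$D:=\langle L^{-1}\phi,\phi\rangle\ne0 .$$

Since $\langle\phi,\psi_0\rangle=\int\phi\phi'=0$, the equation $L\chi=\phi$ is solvable. The number $D=\langle\chi,\phi\rangle$ is real and independent of the choice of $\chi$. Put $n(D)=1$ if $D<0$ and $n(D)=0$ if $D>0$.

These hypotheses follow from those of Kapitula and Stefanov [KS]. We do not need their decomposition $L=L_0+K$ or their extra regularity of eigenfunctions.

Let $A=\partial_xL$ on $\operatorname{dom}A=\{u\in H^s:Lu\in H^1\}$, and set
$$E_\lambda=\bigcup_{j\ge1}\ker(A-\lambda)^j,\qquad [u,v]=\langle Lu,v\rangle .$$
A subspace of $H^s$ is *nonpositive* if $[u,u]\le0$ on it. For a subspace $E\subset H^s$, let $n^{\le0}(E)$ be the largest dimension of a nonpositive subspace of $E$. The Hamiltonian–Krein index is $K_{\rm Ham}=k_r+k_c+k_i$, where
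$$k_r=\sum_{\lambda>0}\dim E_\lambda,\qquad k_c=\sum_{\operatorname{Re}\lambda>0,\ \lambda\notin\mathbb R}\dim E_\lambda,\qquad k_i=\sum_{\lambda\in i\mathbb R\setminus\{0\}}n^{\le0}(E_\lambda).$$

**Theorem 1.** *Assume (H1), and let $m=n(L)+\dim\ker L$. Then*
$$\sum_{\operatorname{Re}\lambda\ge0}n^{\le0}(E_\lambda)=m. \tag{1}$$
*If (H2) also holds, then*
$$K_{\rm Ham}=n(L)-n(D). \tag{2}$$

Formula (2) is the main theorem of [KS], with one convention made precise. As in [Pe, KN, LZ], our $k_i$ counts nonpositive directions. The definition printed in [KS] counts strictly negative directions. The two agree when the form is nondegenerate on the imaginary eigenspaces.

Section 4 settles the printed version completely. We deduce it in the nondegenerate case, show that it fails in every other case, and give an example of failure. Thus the printed formula is proved whenever it is true.

## 2. Earlier proofs and what is new

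The main earlier arguments are these.

- **Kapitula and Stefanov [KS]** pass to $|\partial_x|^{1/2}L|\partial_x|^{1/2}$ and determine its kernel and Morse index. They regularize it to open a spectral gap, apply the index theorem of [KKS] and the constrained count of [KP], and then remove the regularization.
- **Pelinovsky [Pe]** uses a shifted operator pencil built from $-\partial_xL\partial_x$ and $L^{-1}$, together with the count of [CP]. That count rests on Pontryagin's invariant subspace theorem [Po]. Kostenko and Nicolussi [KN] treat Schrödinger operators $L$.
- **Lin and Zeng [LZ]** prove the most general result I know, an identity of the form (1) for abstract Hamiltonian operators $JL$. They use a Pontryagin-type theorem and a decomposition of the phase space into seven blocks. They also show, in the abstract setting, that nonpositive directions must be counted.

The difficulty in all these approaches is to produce enough eigenvectors. The known proofs of the required invariant subspace theorem use a fixed point principle [Kr], Galerkin approximation with Hamiltonian normal forms [LZ], or Galerkin approximation with added dissipation, resolvent estimates and a Riccati equation [Sh].

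**The new contribution is the proof.** Steps 3 and 4 below construct the eigenvectors directly, in about a page. Two choices make this possible.

1. The factors $\partial_x$ and $L$ are truncated separately and shifted by the same $\varepsilon$. The first shift supplies damping, and the second removes the kernel. All spectral analysis of non-self-adjoint operators is then done on matrices.
2. The approximating vectors are normalized against fixed test functions. The single inequality (3) then gives the upper bound, the compactness and the sign of the limit. The limit itself is taken in a linear identity.

The proof needs no Pontryagin space, resolvent of $A$, fixed point theorem, normal form, constrained Morse index or fractional derivative. Its tools are the spectral theorem for $L$, basic facts about Sobolev spaces, linear algebra, and weak compactness in $L^2$.

Several ingredients are classical. Steps 2 and 5 are standard. The energy argument in Step 3 is that of the Kelvin–Tait–Chetaev and inertia theorems [OS, MO]. Obtaining invariant subspaces by finite-dimensional approximation goes back to Pontryagin, and Shkalikov [Sh] combines it with dissipation.

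## 3. Proof of Theorem 1

By the closed graph theorem, $L:H^s\to L^2$ is bounded.

### Step 1. One inequality

There are $\gamma>0$ and $f_1,\dots,f_m\in C_c^\infty$ such that
$$[u,u]+\sum_{l=1}^m|\langle u,f_l\rangle|^2\ge2\gamma\|u\|^2\qquad(u\in H^s). \tag{3}$$

Indeed, let $e_1,\dots,e_m$ be orthonormal eigenvectors of $L$ with eigenvalues $\nu_l\le0$. By (H1), the rest of the spectrum lies in $[3\gamma,\infty)$ for some $\gamma>0$. With $f_l=(3\gamma-\nu_l)^{1/2}e_l$, the inequality holds with $3\gamma$ on the right. Replacing these $f_l$ by test functions sufficiently close to them in $L^2$ gives (3).

By (3), the map $u\mapsto(\langle u,f_l\rangle)_l\in\mathbb C^m$ is injective on every nonpositive subspace. So nonpositive subspaces have dimension at most $m$.

### Step 2. The upper bound in (1)

For $u\in E_\lambda$ and $v\in E_\mu$,
$$[Au,v]+[u,Av]=\langle(Lu)',Lv\rangle+\langle Lu,(Lv)'\rangle=0,$$
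and hence
$$(\lambda+\bar\mu)[u,v]=-[(A-\lambda)u,v]-[u,(A-\mu)v]. \tag{4}$$
Suppose $(A-\lambda)^au=0=(A-\mu)^bv$. Induction on $a+b$ gives $[u,v]=0$ whenever $\lambda+\bar\mu\ne0$.

In the closed right half-plane, $\lambda+\bar\mu=0$ only if $\lambda=\mu\in i\mathbb R$. So the spaces $E_\lambda$ with $\operatorname{Re}\lambda\ge0$ are mutually orthogonal for $[\cdot,\cdot]$. The form also vanishes on $E_\lambda$ when $\operatorname{Re}\lambda>0$, which gives
$$n^{\le0}(E_\lambda)=\dim E_\lambda\qquad(\operatorname{Re}\lambda>0). \tag{5}$$

Choose nonpositive subspaces of finitely many distinct $E_\lambda$ with $\operatorname{Re}\lambda\ge0$. Their sum is direct and nonpositive, so it has dimension at most $m$. This proves "$\le$" in (1).

### Step 3. A damped matrix problem

Let $0<\varepsilon<\gamma$ and $h(u)=[u,u]-\varepsilon\|u\|^2$. The form $h$ is continuous on $H^s$ and negative definite on the span of the $e_l$. By density, it is negative definite on some $m$-dimensional space $N_\varepsilon\subset C_c^\infty$.

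Let $V\subset C_c^\infty$ be any finite-dimensional space containing $N_\varepsilon$, and let $P$ be the $L^2$-orthogonal projection onto $V$. Define operators on $V$ by
$$S=P(L-\varepsilon)|_V,\qquad B=P(\partial_x-\varepsilon)S .$$
Then $S$ is Hermitian and $\langle Su,u\rangle=h(u)$. It is negative definite on $N_\varepsilon$. By (3), it is positive definite on a subspace of codimension at most $m$. So it has $m$ negative and $\dim V-m$ positive eigenvalues, and is invertible.

Along solutions of $\dot u=Bu$,
$$\frac{d}{dt}h(u)=2\operatorname{Re}\langle(\partial_x-\varepsilon)Su,Su\rangle=-2\varepsilon\|Su\|^2. \tag{6}$$
Thus $B$ has no eigenvalue $i\omega$ with $\omega\in\mathbb R$, since $h$ would be constant along a nonzero solution $e^{i\omega t}u$. Hence $V=W\oplus W'$, where $W$ and $W'$ are the sums of the generalized eigenspaces of $B$ in the open right and left half-planes, respectively.

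Solutions in $W$ tend to $0$ as $t\to-\infty$, and solutions in $W'$ tend to $0$ as $t\to+\infty$. By (6),
$$h\le0\ \text{ on }W,\qquad h\ge0\ \text{ on }W'.$$
The second inequality gives $W'\cap N_\varepsilon=\{0\}$, so $\dim W\ge m$. The first, together with (3), gives $\gamma\|u\|^2\le\sum_l|\langle u,f_l\rangle|^2$ on $W$. Therefore $u\mapsto(\langle u,f_l\rangle)_l$ is an isomorphism $W\to\mathbb C^m$, and $W$ has a basis $u_1,\dots,u_m$ with
$$\langle u_j,f_l\rangle=\delta_{jl},\qquad\|u_j\|^2\le1/\gamma. \tag{7}$$
In this basis,
$$Bu_j=\sum_lM_{jl}u_l,\qquad M_{jl}=\langle Bu_j,f_l\rangle, \tag{8}$$
and all eigenvalues of the $m\times m$ matrix $M$ have positive real part.

Finally, if $u$, $v$ and $v'$ all lie in $V$, both projections drop out:
$$\langle Bu,v\rangle=-\langle Su,v'+\varepsilon v\rangle=-\langle u,(L-\varepsilon)(v'+\varepsilon v)\rangle. \tag{9}$$

### Step 4. The limit and the lower bound in (1)

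Fix a countable set $T\subset C_c^\infty$ that is dense in $H^{s+1}$ and contains $f_1,\dots,f_m$. Let $\varepsilon_k\downarrow0$. Apply Step 3 with $\varepsilon_k$ and the space $V_k$ spanned by $N_{\varepsilon_k}$, the first $k$ elements of $T$, and their first derivatives. Call the resulting objects $B_k$, $u_j^{(k)}$ and $M^{(k)}$.

By (7), along a subsequence $u_j^{(k)}\rightharpoonup u_j$ weakly in $L^2$ for every $j$. The limits satisfy $\langle u_j,f_l\rangle=\delta_{jl}$, so they span an $m$-dimensional space $U$.

*The space $U$ is invariant under $A$.* By (9),
$$\langle B_ku_j^{(k)},v\rangle\longrightarrow-\langle u_j,Lv'\rangle\qquad(v\in T).$$
Taking $v=f_l$ shows that $M^{(k)}$ converges to a matrix $M$. Its eigenvalues have nonnegative real part. Pairing (8) with $v$ and passing to the limit gives
$$-\langle u_j,Lv'\rangle=\Big\langle\sum_lM_{jl}u_l,\;v\Big\rangle \tag{10}$$
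for $v\in T$, and by density for all $v\in H^{s+1}$.

Define $w_j\in H^{-s}$ by $\langle w_j,v\rangle=\langle u_j,Lv\rangle$ for $v\in H^s$. Equation (10) says that $w_j'=\sum_lM_{jl}u_l\in L^2$. Thus $\hat w_j\in L^2_{\rm loc}$ and $\xi\hat w_j\in L^2$, so $w_j\in H^1$. Self-adjointness of $L$ now gives $u_j\in H^s$ and $Lu_j=w_j$. Hence
$$u_j\in\operatorname{dom}A,\qquad Au_j=\sum_lM_{jl}u_l .$$

*The space $U$ is nonpositive.* Let $u=\sum c_ju_j$ and $u^{(k)}=\sum c_ju_j^{(k)}$. Their difference is orthogonal to every $f_l$, and $[u^{(k)},u^{(k)}]\le\varepsilon_k\|u^{(k)}\|^2$ by Step 3. So (3) gives
$$0\le[u^{(k)}-u,u^{(k)}-u]\le\varepsilon_k\|u^{(k)}\|^2-2\operatorname{Re}\langle u^{(k)},Lu\rangle+[u,u]\longrightarrow-[u,u].$$

Decomposing $U$ into generalized eigenspaces of $A|_U$, we obtain
$$m=\sum_{\operatorname{Re}\lambda\ge0}\dim(U\cap E_\lambda)\le\sum_{\operatorname{Re}\lambda\ge0}n^{\le0}(E_\lambda).$$
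This proves (1).

### Step 5. The eigenvalue zero

Assume (H2), and let $L\chi=\phi$. Since $\partial_x$ is injective on $H^1$, we have $\ker A=\mathbb C\psi_0$. Also $A\chi=\psi_0$. The chain stops there, because $Au=\chi+c\psi_0$ would give
$$D=\langle\chi+c\psi_0,\phi\rangle=\langle(Lu)',\phi\rangle=-\langle Lu,\psi_0\rangle=0.$$
So $E_0=\operatorname{span}\{\psi_0,\chi\}$. On this space,
$$[a\psi_0+b\chi,\,a\psi_0+b\chi]=D|b|^2,$$
and therefore $n^{\le0}(E_0)=1+n(D)$. By (5), identity (1) now reads
$$K_{\rm Ham}+1+n(D)=n(L)+1 .$$
This is (2). $\blacksquare$

**Remark (general $J$).** The proof does not depend on special properties of $\partial_x$. Let $J$ be skew-adjoint in a separable complex Hilbert space $X$. Let $L$ be bounded and self-adjoint, with the spectral properties in (H1). In Steps 1–4, replace $\partial_x$ by $J$, the spaces $L^2$ and $H^s$ by $X$, and the spaces $C_c^\infty$, $H^1$ and $H^{s+1}$ by $\operatorname{dom}J$ with its graph norm. Then (10) gives $Lu_j\in\operatorname{dom}J^*=\operatorname{dom}J$ directly, and (1) follows for $A=JL$. This is the index formula of [LZ] for separable $X$ and finite-dimensional $\ker L$.

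## 4. Counting only strictly negative directions

This section is not needed for Theorem 1. It treats the definition of the Krein index as printed in [KS].

Let $n^-(G)$ be the largest dimension of a subspace of $G$ on which $[\cdot,\cdot]$ is negative definite. The word "eigenspace" in [KS] can be read as $G_\lambda=E_\lambda$ or as $G_\lambda=\ker(A-\lambda)$. Fix either reading, and put
$$k_i^-=\sum_{\lambda\in i\mathbb R\setminus\{0\}}n^-(G_\lambda).$$

**Corollary 2.** *Under (H1) and (H2),*
$$k_r+k_c+k_i^-\le n(L)-n(D).$$
*Equality holds if and only if $[\cdot,\cdot]$ is nondegenerate on $G_\lambda$ for every $\lambda\in i\mathbb R\setminus\{0\}$.*

*Proof.* For a subspace $G\subset H^s$, let $Z(G)=\{u\in G:[u,v]=0\text{ for all }v\in G\}$. Choose a negative definite subspace $N\subset G$ of maximal dimension. The form is nonnegative on the $[\cdot,\cdot]$-orthogonal complement of $N$ in $G$. By Cauchy–Schwarz, its null vectors there are exactly the elements of $Z(G)$.

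So $G=N\oplus Z(G)\oplus Q$ with $Q$ positive definite. The space $N\oplus Z(G)$ is nonpositive, and every nonpositive subspace meets $Q$ trivially. Hence
$$n^-(G_\lambda)+\dim Z(G_\lambda)=n^{\le0}(G_\lambda)\le n^{\le0}(E_\lambda). \tag{11}$$
With (2), this gives the inequality, and makes it strict if some $Z(G_\lambda)\ne\{0\}$.

It remains to show that $Z(G_\lambda)=\{0\}$ implies $G_\lambda=E_\lambda$. Only the reading $G_\lambda=\ker(A-\lambda)$ needs an argument. If $(A-\lambda)^2u=0$, then (4) with $\mu=\lambda\in i\mathbb R$ gives $(A-\lambda)u\in Z(G_\lambda)=\{0\}$. So there are no nontrivial Jordan chains. $\blacksquare$

If $L$ is real, as in [KS], complex conjugation shows that $k_c$ and $k_i$ are even. An odd value of $n(L)-n(D)$ therefore forces $k_r\ge1$. If $n(L)-n(D)\le1$, then $k_c=k_i=k_i^-=0$, and the printed formula holds with no further condition. This covers the fractional KdV and BBM ground states treated in [KS], for which $n(L)=1$.

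Lin and Zeng [LZ] showed that degeneracy can occur for abstract Hamiltonian operators. The next example shows that it occurs for $\partial_xL$. The operator is nonlocal, as are those in the fractional KdV and BBM applications of [KS].

**Proposition 3.** *There is a real, self-adjoint, rank-three operator $K$ with Schwartz kernel such that $L=1-\partial_x^2+K$ satisfies (H1) and (H2), with $\phi$ a Schwartz function, and, under either reading,*
$$k_r+k_c+k_i^-=0,\qquad n(L)-n(D)=2 .$$

*Proof.* Use the unitary Fourier transform for which $\partial_x$ has symbol $i\xi$. Let $L_0=1-\partial_x^2$, $q(\xi)=1+\xi^2$ and $\Omega=(-3,-2)\cup(0,2)$. Since $\xi$ takes both signs on $\Omega$, we can choose $\hat u\in C_c^\infty(\Omega)$ with
$$\hat u(1)\ne0,\qquad\int\frac{|\hat u|^2}{\xi}\,d\xi=0,\qquad\int q|\hat u|^2\,d\xi=1 .$$
Choose a real $\psi_0$ with $\hat\psi_0\in C_c^\infty(\{|\xi|>3\})$ and $\langle L_0\psi_0,\psi_0\rangle=1$. Set
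$$\hat g_1=(q-2/\xi)\hat u,\qquad g_2=\overline{g_1},\qquad g_3=L_0\psi_0,\qquad L=L_0-\sum_{j=1}^3\langle\cdot,g_j\rangle g_j .$$
Then $L$ is real and self-adjoint on $H^2$, with essential spectrum $[1,\infty)$.

The functions $b_j=L_0^{-1/2}g_j$ have disjoint Fourier supports, and
$$\|b_1\|^2=\|b_2\|^2=1+4\int\frac{|\hat u|^2}{\xi^2q}\,d\xi>1,\qquad\|b_3\|=1 .$$
Since $L=L_0^{1/2}\big(I-\sum_j\langle\cdot,b_j\rangle b_j\big)L_0^{1/2}$, we get $n(L)=2$ and $\ker L=\mathbb C\psi_0$.

The function $\phi=\partial_x^{-1}\psi_0$ is real and Schwartz, and $\chi=L_0^{-1}\phi$ is orthogonal to every $g_j$. So $L\chi=\phi$ and $D=\langle L_0^{-1}\phi,\phi\rangle>0$. Thus $n(L)-n(D)=2$.

Next, $\langle u,g_1\rangle=1$, so $\widehat{Lu}=2\hat u/\xi$ and $Au=2iu$. For $v\in\operatorname{dom}A$, the Fourier transform of $(A-2i)v$ on $\Omega$ is
$$i(\xi q-2)\big(\hat v-\langle v,g_1\rangle\hat u\big).$$
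Suppose this equals $c\hat u$ on $\Omega$. Then $c=0$, because $\hat u/(\xi q-2)$ is not square integrable near $\xi=1$. It follows that $\hat v$ is a multiple of $\hat u$ on $\Omega$.

By induction along Jordan chains, every $v\in E_{2i}$ satisfies $\hat v=a\hat u$ on $\Omega$ for some constant $a$. Hence
$$[u,v]=2\bar a\int\frac{|\hat u|^2}{\xi}\,d\xi=0 .$$
So $u\in Z(G_{2i})$, and by conjugation $\bar u\in Z(G_{-2i})$. Now (2) and (11) give $k_r+k_c+k_i^-+2\le2$. $\blacksquare$
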